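\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathcal{P}}
\newcommand\YY{\mathcal{Y}}
\newcommand\eps{\varepsilon}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Double character sums for almost all primes]{Double character sums below the square-root barrier for almost all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karatsuba showed that the sum of the Legendre symbol $\chi_p(a+b)$ over $a\in A$, $b\in B$ has cancellation when $|A|\geq p^{1/2+\eps}$ and $|B|\geq p^\eps$. Lowering the exponent $1/2$ is the first open case of the Paley graph conjecture. We lower it for almost all primes when $B$ is drawn from a prescribed set of integers, with no assumption of additive structure. Let $X$ be any set of at least $P^{1/4+\eps}$ integers of size $P^{O(1)}$. Then for some $\delta>0$ and all but $O(P^{1-\delta})$ primes $p\in[P,2P]$, there is a power saving for every $A\subset\F_p$ with $|A|\geq p^{1/2-\delta}$, every $B\subset X$ with $|B|\geq p^{-\delta}|X|$, and all bounded weights. The proof improves on the Weil bound in a fourth moment, by applying a large sieve on $\GL_4$ to pairs of elliptic curves.
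\end{abstract}

\maketitle

\section{Introduction}

For an odd prime $p$, let $\chi_p$ be the Legendre symbol modulo $p$. Given sets $A,B\subset\F_p$ and complex weights $|\alpha_a|,|\beta_b|\leq 1$, consider the double sum
\begin{equation}\label{sdef}
S \coloneqq \sum_{a\in A}\sum_{b\in B}\alpha_a\beta_b\,\chi_p(a+b).
\end{equation}
The classical estimate $|S|\leq\sqrt{p|A||B|}$ of Vinogradov is non-trivial when $|A||B|>p$. Much more is expected.

\begin{conjecture}[Paley graph conjecture]\label{paley}
For every fixed $\eps>0$ there is a fixed $\delta>0$ such that $S\ll p^{-\delta}|A||B|$ whenever $|A|,|B|\geq p^\eps$.
\end{conjecture}

(Our asymptotic notation is described in Section \ref{notation}.) See \cite{cg} for the role of this conjecture in the theory of randomness extractors. Karatsuba \cite{karatsuba} proved its conclusion in the range
\begin{equation}\label{kar}
|A|\geq p^{1/2+\eps},\qquad |B|\geq p^\eps,
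\end{equation}
and it is a well-known problem to obtain any cancellation when both sets have size at most $p^{1/2}$. This has been done when the sets have additive structure: by Friedlander and Iwaniec \cite{fi} when one of them is an interval, and by Chang \cite{chang} when one of them has small doubling. Hanson \cite{hanson} obtained cancellation for sums $\chi_p(a+b+c)$ over three arbitrary sets of size comparable to $p^{1/2}$. For two arbitrary sets, Cochrane \cite{cochrane}, building on Hanson and Petridis \cite{hp}, recently showed that $\chi_p$ is not constant on $A+B$ once $|A|,|B|\geq 10p^{2/5}$. For the unweighted sum this gives the strict inequality $|S|<|A||B|$, but not a bound $S=o(|A||B|)$.

In this paper we pass the threshold in \eqref{kar}, with a power saving, for almost all primes. The set $A$ is completely arbitrary, and $B$ is any reasonably dense subset of a set of integers that is specified before the prime. (The sum \eqref{sdef} has the obvious meaning when $B\subset\Z$.)

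\begin{theorem}[Cancellation below the square root]\label{main}
Let $C\geq 1$ and $\eps>0$ be fixed. There is a fixed $\delta>0$ with the following property. Let $X\subset[-P^C,P^C]$ be a set of at least $P^{1/4+\eps}$ integers. Then for all but $O(P^{1-\delta})$ primes $p\in[P,2P]$, one has
$$\sum_{a\in A}\sum_{b\in B}\alpha_a\beta_b\,\chi_p(a+b)\ll p^{-\delta}|A||B|$$
simultaneously for all $A\subset\F_p$ and $B\subset X$ with
$$|A|\geq p^{1/2-\delta},\qquad |B|\geq p^{-\delta}|X|,$$
and all weights $|\alpha_a|,|\beta_b|\leq 1$.
\end{theorem}

The exceptional set of primes depends only on $X$ and $P$. The sets $A,B$ and the weights may all be chosen after $p$. In particular one cannot hold $a+b$ fixed and average $\chi_p(a+b)$ over $p$, so neither the quadratic large sieve nor zero-free regions for Dirichlet $L$-functions apply directly.

The range \eqref{kar} comes from the moment estimates of Davenport and Erd\H{o}s \cite{de}, in which each complete character sum is estimated separately by the Weil bound. Theorem \ref{main} follows from an improvement of the fourth moment estimate.

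\begin{theorem}[A fourth moment beyond the Weil bound]\label{moment}
Let $C\geq 1$ be fixed. There is a fixed $\eta>0$ with the following property. Let $X\subset[-P^C,P^C]$ be a set of at least $P^{1/4}$ integers. Then for all but $O(P^{1-\eta})$ primes $p\in[P,2P]$, one has
\begin{equation}\label{fourth}
\sum_{x\in\F_p}\Big|\sum_{b\in X}\beta_b\,\chi_p(x+b)\Big|^4\ll\big(p+p^{1/2-\eta}|X|^2\big)\Big(\sum_{b\in X}|\beta_b|^2\Big)^2
\end{equation}
simultaneously for all complex numbers $\beta_b$.
\end{theorem}

When the elements of $X$ are distinct modulo $p$, the Weil bound gives \eqref{fourth} with $\eta=0$. The term $p$ is necessary, as one sees by taking a single non-zero $\beta_b$.

One consequence concerns polynomials with separated variables, of any degree, on boxes whose sides are both shorter than $p^{1/2}$. (For inhomogeneous polynomials in many variables, see the recent work of Chu \cite{chu}.)

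\begin{corollary}\label{poly}
Fix $\eps>0$, $d\geq 1$, and a non-constant $g\in\Z[x]$. There is a fixed $\delta>0$ such that for all but $O(P^{1-\delta})$ primes $p\in[P,2P]$, one has
$$\sum_{m\in I}\ \sum_{1\leq n\leq H}\chi_p\big(f(m)+c\,g(n)\big)\ll p^{-\delta}|I|H$$
for all $f\in\F_p[x]$ with $1\leq\deg f\leq d$, all $c\in\F_p^\times$, all intervals $I\subset\Z$ with $p^{1/2-\delta}\leq|I|\leq p$, and all $p^{1/4+\eps}\leq H\leq p$.
\end{corollary}

We deduce Theorem \ref{main} and Corollary \ref{poly} from Theorem \ref{moment} in Section \ref{deduce-sec}, and prove Theorem \ref{moment} in Sections \ref{curve-sec}--\ref{norm-sec}. The idea is as follows. The complete sums that arise on expanding \eqref{fourth} are traces of Frobenius on the curves
$$w^2=(x+b_1)(x+b_2)(x+b_3)(x+b_4).$$
These are elliptic curves over $\Q$ that do not depend on $p$, and they are modular. The weights $\beta_b$ do depend on $p$, so we cannot yet average over primes. We therefore arrange the traces into a matrix indexed by the pairs $\{b_1,b_2\}$ and $\{b_3,b_4\}$, and bound its operator norm by counting weighted cycles of length four. This eliminates the weights. Each vertex of a cycle meets two curves, and by a theorem of Ramakrishnan \cite{ram} the product of their traces is a Hecke eigenvalue on $\GL_4$. We then use the large sieve for automorphic forms of Duke and Kowalski \cite{dk}, together with the device of raising a short sum to a high power, which goes back to Linnik \cite{linnik}.

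\begin{remark}
Theorem \ref{main} is a partial result towards Conjecture \ref{paley}. It says nothing about an individual prime, or about sets $B$ that vary with $p$ without restriction. The exponent $1/4$ comes from our use of the fourth moment, as higher moments lead to curves of higher genus. Section \ref{variant-sec} records what the Riemann hypothesis for such curves would give; no other part of the paper is conditional.
\end{remark}

\subsection{Notation}\label{notation}

Throughout, $P$ is a parameter, which we may assume to be large, and $\PP$ is the set of primes in $[P,2P]$. A quantity is \emph{fixed} if it is independent of $P$. The notations $U\ll V$ and $U=O(V)$ mean that $|U|$ is at most a fixed multiple of $V$; the implied constants never depend on $X$. We write $\|K\|$ for the $\ell^2$ operator norm of a matrix $K$, and $\|K\|_{\mathrm{HS}}$ for its Hilbert--Schmidt norm, so that $\|K\|\leq\|K\|_{\mathrm{HS}}$.

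All elliptic curves are defined over $\Q$. For such a curve $E$ we let $a_p(E)$ be the $p$th coefficient of its $L$-function and put $\lambda_E(p)\coloneqq a_p(E)/\sqrt p$. Thus $|\lambda_E(p)|\leq 2$ for every prime $p$. We call $E$ \emph{non-CM} if it has no complex multiplication over $\overline\Q$, and we write $E\sim E'$ if $E$ and $E'$ are isogenous over $\overline\Q$.

\section{Double sums from the fourth moment}\label{deduce-sec}

In this section we assume Theorem \ref{moment}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta\coloneqq\min(2\eps,\eta)/7$, and let $p\in\PP$ be a prime for which \eqref{fourth} holds. Extend $\beta$ by zero from $B$ to $X$. By H\"older's inequality,
$$|S|^4\leq|A|^3\sum_{x\in\F_p}\Big|\sum_{b\in B}\beta_b\chi_p(x+b)\Big|^4\ll|A|^3|B|^2\big(p+p^{1/2-\eta}|X|^2\big).$$
Since $|A||B|^2\geq p^{1/2-3\delta}|X|^2$ and $|X|^2\gg p^{1/2+2\eps}$, we obtain
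$$\Big(\frac{|S|}{|A||B|}\Big)^4\ll p^{3\delta}\big(p^{-2\eps}+p^{-\eta}\big)\ll p^{-4\delta},$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
For each power of two $L$ in $[P^{1/4+\eps},4P]$, let $X_L\coloneqq\{g(n):1\leq n\leq L\}$, so that $L\ll|X_L|\leq L$. Apply Theorem \ref{main} to each $X_L$, with $C=\deg g+1$ and with $\eps/2$ in place of $\eps$, and call the resulting exponent $2\delta$. The union of the $O(\log P)$ exceptional sets has size $O(P^{1-\delta})$.

Let $p$ lie outside this union, and choose $L$ with $L/2<H\leq L$. Take
$$A\coloneqq\{c^{-1}f(m):m\in I\},\qquad B\coloneqq\{g(n):1\leq n\leq H\}\subset X_L.$$
Each element of $A$ or $B$ has $O(1)$ representations, so $|A|\geq p^{1/2-2\delta}$ and $|B|\geq p^{-2\delta}|X_L|$. The sum in question is $\chi_p(c)$ times a sum \eqref{sdef} whose weights are these bounded multiplicities, and the claim follows.
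\end{proof}

\section{From the fourth moment to elliptic curves}\label{curve-sec}

We now begin the proof of Theorem \ref{moment}. Write $N\coloneqq|X|\geq P^{1/4}$, and let $\YY$ be the set of two-element subsets of $X$. For $y=\{b,b'\}\in\YY$ put $f_y(x)\coloneqq(x+b)(x+b')$ and $\beta_y\coloneqq\beta_b\beta_{b'}$. For $p\in\PP$, define the $\YY\times\YY$ matrix
$$G_p(y,y')\coloneqq\sum_{x\in\F_p}\chi_p\big(f_y(x)f_{y'}(x)\big).$$
We have
$$\Big(\sum_b\beta_b\chi_p(x+b)\Big)^2=\sum_b\beta_b^2\chi_p(x+b)^2+2\sum_{y\in\YY}\beta_y\chi_p(f_y(x))$$
and $\sum_y|\beta_y|^2\leq\frac12(\sum_b|\beta_b|^2)^2$. Taking the square of the absolute value and summing over $x$ gives
\begin{equation}\label{gram}
\sum_{x\in\F_p}\Big|\sum_b\beta_b\chi_p(x+b)\Big|^4\leq\big(2p+4\|G_p\|\big)\Big(\sum_b|\beta_b|^2\Big)^2.
\end{equation}
So it suffices to estimate $\|G_p\|$.

Suppose that $y=\{b_1,b_2\}$ and $y'=\{b_3,b_4\}$ are disjoint. The smooth projective model of $w^2=f_y(x)f_{y'}(x)$ has genus one and two rational points at infinity. It thus defines an elliptic curve $E(y,y')=E(y',y)$. This curve has good reduction at every odd prime not dividing
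$$\Delta(y,y')\coloneqq\prod_{1\leq i<j\leq 4}|b_i-b_j|.$$
At such a prime it has $p+G_p(y,y')+2$ points, and so
\begin{equation}\label{trace}
G_p(y,y')=-1-\sqrt p\,\lambda_{E(y,y')}(p).
\end{equation}
Its conductor is at most $2^83^5\Delta(y,y')^2\leq P^{13C}$. Its $j$-invariant is
\begin{equation}\label{jinv}
j=256\,\frac{(t^2-t+1)^3}{t^2(t-1)^2},\qquad t\coloneqq\frac{(b_1-b_3)(b_2-b_4)}{(b_2-b_3)(b_1-b_4)}.
\end{equation}
Call $(y,y')$ \emph{admissible} if $y,y'$ are disjoint and $E(y,y')$ is non-CM.

\begin{lemma}[Few coincidences]\label{few}
Let $y\in\YY$.
\begin{itemize}
\item[(i)] There are $O(N)$ elements $y'\in\YY$ for which $(y,y')$ is not admissible.
\item[(ii)] Given a non-CM curve $E$, there are $O(N)$ elements $y'\in\YY$ disjoint from $y$ for which $E(y,y')\sim E$.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{jinv}, each value of $j$ comes from at most six values of $t$, and $t,b_1,b_2,b_3$ determine $b_4$. So each $j$-invariant arises from at most $6N$ choices of $y'$. At most $2N$ choices of $y'$ meet $y$, and there are thirteen rational CM $j$-invariants. This gives (i).

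If $E$ is non-CM and $E'\sim E$, then $\operatorname{Hom}_{\overline\Q}(E,E')$ is infinite cyclic, so the Galois group acts on it through a character of order at most two. Hence some quadratic twist of $E'$ is isogenous to $E$ over $\Q$. By a theorem of Kenku \cite{kenku}, a $\Q$-isogeny class contains at most eight curves up to isomorphism. So there are at most eight possibilities for $j(E')$, which gives (ii).
\end{proof}

Define a real symmetric $\YY\times\YY$ matrix by
$$K_p(y,y')\coloneqq\begin{cases}\lambda_{E(y,y')}(p)&\text{if $(y,y')$ is admissible,}\\0&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{approx}
For all but $O(P^{7/8})$ primes $p\in\PP$, we have
$$\|G_p\|\ll p+p^{1/2}\|K_p\|+p^{7/16}N^2.$$
\end{lemma}

\begin{proof}
Let $\nu_p$ be the number of $\{b,b'\}\in\YY$ with $b\equiv b'\pmod p$. Each difference $b-b'$ has $O(1)$ prime factors in $\PP$, so $\sum_{p\in\PP}\nu_p\ll N^2$. After discarding $O(P^{7/8})$ primes, we may therefore assume that $\nu_p\leq P^{-7/8}N^2$.

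Write $G_p=D_p-\sqrt p\,K_p+R_p$, where $D_p$ is the diagonal part of $G_p$. Then $\|D_p\|\leq p$, and $R_p$ vanishes on the diagonal. By \eqref{trace}, $R_p(y,y')=-1$ whenever $(y,y')$ is admissible and $p\nmid\Delta(y,y')$. By Lemma \ref{few}(i), there are $O(N^3+\nu_pN^2)$ other off-diagonal entries. Each of them is $O(\sqrt p)$ by the Weil bound, unless $f_yf_{y'}$ is a square in $\F_p[x]$, in which case it is $O(p)$.

Suppose that $y\neq y'$ and that $f_yf_{y'}$ is a square in $\F_p[x]$. If $y,y'$ are disjoint, their union splits into two pairs of congruent elements, which leaves $O(\nu_p^2)$ possibilities. If $y=\{b,b'\}$ and $y'=\{b,b''\}$, then $b'\equiv b''$, which leaves $O(\nu_pN)$ possibilities. As $N\geq P^{1/4}$, we conclude that
$$\|R_p\|_{\mathrm{HS}}^2\ll N^4+P(N^3+\nu_pN^2)+P^2(\nu_p^2+\nu_pN)\ll P^{7/8}N^4.$$
The claim follows from the triangle inequality.
\end{proof}

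The trivial bound for $\|K_p\|$ is $O(N^2)$. We will improve on this on average.

\begin{proposition}[Operator norm estimate]\label{norm}
There is a fixed $0<\theta\leq 1/24$, depending only on $C$, such that
$$\sum_{p\in\PP}\|K_p\|^4\ll P^{1-\theta}N^8.$$
\end{proposition}

Granting this, Markov's inequality gives $\|K_p\|\leq P^{-\theta/5}N^2$ for all but $O(P^{1-\theta/5})$ primes $p\in\PP$. Together with Lemma \ref{approx} and \eqref{gram}, this proves Theorem \ref{moment} with $\eta=\theta/5$. The next two sections prove Proposition \ref{norm}.

\section{A large sieve for pairs of elliptic curves}\label{sieve-sec}

Call a pair $e=(E_1,E_2)$ of elliptic curves \emph{good} if both are non-CM and $E_1\not\sim E_2$. For such a pair put
$$\lambda_e(n)\coloneqq\mu^2(n)\prod_{p\mid n}\lambda_{E_1}(p)\lambda_{E_2}(p).$$
We need the following three standard inputs. All automorphic representations are over $\Q$ and unitary.

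\begin{itemize}
\item[(a)] (Modularity \cite{wiles,bcdt}.) Each elliptic curve $E$ corresponds to a cuspidal representation $\pi_E$ of $\GL_2$ of weight two, with trivial central character, the same conductor as $E$, and Hecke eigenvalues $\lambda_E(p)$. If $E$ is non-CM, then its $\ell$-adic representation has open image \cite{serre}, and in particular $\pi_E$ is not dihedral. If $\pi_{E'}$ is a twist of $\pi_E$ by a character, then that character has order at most two, and $E\sim E'$ by the isogeny theorem \cite{faltings}.

\item[(b)] (Ramakrishnan \cite[Theorem M and Theorem 4.1.2]{ram}.) If $\pi_1,\pi_2$ are cuspidal on $\GL_2$, then their functorial product $\pi_1\boxtimes\pi_2$ is automorphic on $\GL_4$, with the same $L$-factors and $\eps$-factors as the pair $\pi_1\times\pi_2$. It is cuspidal if $\pi_1,\pi_2$ are not dihedral and are not twists of each other. If the adjoint lifts of $\pi_1,\pi_2$ agree at all but finitely many places, then $\pi_2$ is a twist of $\pi_1$.

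\item[(c)] (Rankin--Selberg theory \cite{jpss,mw,gs}; see also \cite[\S5.12]{ik}.) Let $\Pi,\Pi'$ be non-isomorphic self-dual cuspidal representations of $\GL_4$ with trivial central characters, bounded archimedean parameters, and conductors at most $Q$. Then $L(s,\Pi\times\Pi')$ is entire. Its Euler factors have the form $\prod_{j=1}^{16}(1-\gamma_j(p)p^{-s})^{-1}$ with $|\gamma_j(p)|\leq p$, and it obeys the convexity bound
$$L(s,\Pi\times\Pi')\ll\big(Q(2+|s|)\big)^{O(1)}\qquad(\operatorname{Re}s\geq 3/4)$$
with an absolute exponent. Here one uses that the conductor of a pair is polynomially bounded in the two conductors \cite{bh}.
\end{itemize}

By (a) and (b), a good pair $e$ gives a cuspidal representation $\Pi_e\coloneqq\pi_{E_1}\boxtimes\pi_{E_2}$ of $\GL_4$. It is self-dual with trivial central character, and its archimedean parameters do not depend on $e$. By \cite{bh} again, its conductor is polynomially bounded in those of $E_1,E_2$. At a prime of good reduction for both curves, its Satake parameters have modulus one and sum to $\lambda_e(p)$.

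\begin{lemma}\label{distinct}
Let $e=(E_1,E_2)$ and $e'=(E_1',E_2')$ be good pairs with $\Pi_e\cong\Pi_{e'}$. Then $E_1\sim E_1'$ or $E_1\sim E_2'$.
\end{lemma}

\begin{proof}
Fix a prime $\ell$, and let $V_i,V_i'$ be the $\ell$-adic representations attached to $E_i,E_i'$, taken over $\overline\Q_\ell$. By the Chebotarev density theorem, $V_1\otimes V_2$ and $V_1'\otimes V_2'$ have the same character, and hence so do their exterior squares. All four determinants equal the cyclotomic character $\omega$, so
$$\wedge^2(V_1\otimes V_2)\cong(\Sym^2V_1\oplus\Sym^2V_2)\otimes\omega,$$
and similarly for $e'$. The symmetric squares are irreducible, because the images are open. It follows that $\Sym^2V_1\cong\Sym^2V_i'$ for some $i$. The adjoint lifts of $\pi_{E_1}$ and $\pi_{E_i'}$ then agree at all but finitely many places, and (b) and (a) give $E_1\sim E_i'$.
\end{proof}

The next estimate is a form of the large sieve of Duke and Kowalski \cite{dk}. We include the proof in the form that we need.

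\begin{proposition}[Few large sums over primes]\label{sieve}
Let $C\geq 1$ be fixed. There is a fixed $0<\theta\leq 1/24$ with the following property. Let $|c_p|\leq 4$ for $p\in\PP$. Let $e_1,\dots,e_R$ be good pairs of curves of conductor at most $P^{13C}$, such that the $\Pi_{e_r}$ are pairwise non-isomorphic and
\begin{equation}\label{large}
\Big|\sum_{p\in\PP}c_p\lambda_{e_r}(p)\Big|\geq P^{1-\theta}\qquad(1\leq r\leq R).
\end{equation}
Then $R\ll P^{1/8}$.
\end{proposition}

\begin{proof}
Let $e,e'$ be two distinct pairs from the list. For $\operatorname{Re}s$ large we can write
$$D(s)\coloneqq\sum_n\frac{\lambda_e(n)\lambda_{e'}(n)}{n^s}=L(s,\Pi_e\times\Pi_{e'})\prod_pH_p(s),$$
where
$$H_p(s)\coloneqq\big(1+\lambda_e(p)\lambda_{e'}(p)p^{-s}\big)\prod_{j=1}^{16}\big(1-\gamma_j(p)p^{-s}\big).$$
Let $\sigma=\operatorname{Re}s>1/2$. If all four curves have good reduction at $p$, then the $\gamma_j(p)$ have modulus one and sum to $\lambda_e(p)\lambda_{e'}(p)$, so $H_p(s)=1+O(p^{-2\sigma})$. The other primes have product at most $P^{52C}$, and at each of them $|H_p(s)|\leq 17(1+p)^{16}\leq p^{40}$. By (c), $D(s)$ therefore continues holomorphically to $\sigma>1/2$, and
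\begin{equation}\label{dbound}
D(s)\ll P^{C'}(2+|s|)^{O(1)}\qquad(\sigma\geq 3/4)
\end{equation}
for some fixed $C'\geq 1$ depending only on $C$.

Now set
$$k\coloneqq\lceil 8C'\rceil,\qquad\theta\coloneqq\frac1{24k},\qquad M\coloneqq P^k.$$
Fix a smooth function $W\geq 0$, compactly supported in $(0,\infty)$, with $W\geq 1$ on $[1,2^k]$. Put
$$T(e,e')\coloneqq\sum_n\lambda_e(n)\lambda_{e'}(n)W(n/M).$$
By Mellin inversion, a shift of contour to $\sigma=3/4$, and \eqref{dbound},
\begin{equation}\label{off}
T(e_r,e_{r'})\ll P^{C'}M^{3/4}\leq M^{7/8}\qquad(r\neq r').
\end{equation}
Since $|\lambda_e(p)|\leq 4$, the divisor bound gives
\begin{equation}\label{on}
T(e_r,e_r)\ll M^{1+\theta}.
\end{equation}

Next we raise \eqref{large} to the $k$th power. Let $h_n\coloneqq k!\prod_{p\mid n}c_p$ if $n$ is a product of $k$ distinct primes from $\PP$, and $h_n\coloneqq 0$ otherwise. Then $h_n=O(1)$, and $h_n$ is supported on $[M,2^kM]$. As only $O(P^{k-1})$ tuples in $\PP^k$ have a repeated entry,
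$$\Big(\sum_{p\in\PP}c_p\lambda_{e_r}(p)\Big)^k=\sum_nh_n\lambda_{e_r}(n)+O(P^{k-1}).$$
The left side has absolute value at least $M^{1-\theta}=P^{k-1/24}$. So there are complex numbers $u_r$ of modulus one with $u_r\sum_nh_n\lambda_{e_r}(n)\geq\frac12M^{1-\theta}$. Summing over $r$, and using the Cauchy--Schwarz inequality followed by \eqref{off} and \eqref{on}, we get
\begin{align*}
R^2M^{2-2\theta}&\ll M\sum_nW(n/M)\Big|\sum_ru_r\lambda_{e_r}(n)\Big|^2\\
&\leq M\sum_{r,r'}|T(e_r,e_{r'})|\ll RM^{2+\theta}+R^2M^{2-1/8}.
\end{align*}
Since $2\theta<1/8$, the last term can be absorbed into the left side. Hence $R\ll M^{3\theta}=P^{1/8}$.
\end{proof}

\section{The operator norm from the large sieve}\label{norm-sec}

We can now prove Proposition \ref{norm}, with the value of $\theta$ given by Proposition \ref{sieve}. As $K_p$ is real and symmetric, we have $\|K_p\|^4\leq\tr K_p^4$. Therefore
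\begin{equation}\label{cycles}
\sum_{p\in\PP}\|K_p\|^4\leq\sum_{z,y_1,y_2\in\YY}\ \sum_{y\in\YY}\Big|\sum_{p\in\PP}c_p\,K_p(y,y_1)K_p(y,y_2)\Big|,
\end{equation}
where
$$c_p=c_p(z,y_1,y_2)\coloneqq K_p(z,y_1)K_p(z,y_2).$$
The coefficients $c_p$ are bounded by $4$ and do not depend on $y$.

Every inner sum in \eqref{cycles} is $O(P)$, and it vanishes unless $(y,y_1)$ and $(y,y_2)$ are both admissible. Given $z,y,y_1$ with $(y,y_1)$ admissible, Lemma \ref{few}(ii) shows that $E(y,y_2)\sim E(y,y_1)$ for only $O(N)$ choices of $y_2$. Such terms therefore contribute $O(PN^7)$ to \eqref{cycles}.

In every remaining term, the pair
$$e(y)\coloneqq\big(E(y,y_1),E(y,y_2)\big)$$
is good, and the inner sum equals $\sum_{p\in\PP}c_p\lambda_{e(y)}(p)$. Fix $z,y_1,y_2$, and call such a $y$ \emph{bad} if this sum has absolute value at least $P^{1-\theta}$. Partition the bad $y$ according to the isomorphism class of $\Pi_{e(y)}$. Applying Proposition \ref{sieve} to one representative from each part, we see that there are $O(P^{1/8})$ parts. If $y$ lies in the same part as $y_0$, then Lemma \ref{distinct} gives
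$$E(y_1,y)\sim E(y_0,y_1)\qquad\text{or}\qquad E(y_1,y)\sim E(y_0,y_2).$$
By Lemma \ref{few}(ii), each part thus has $O(N)$ elements. So there are $O(P^{1/8}N)$ bad $y$.

Summing over the $O(N^6)$ choices of $z,y_1,y_2$, we conclude that
$$\sum_{p\in\PP}\|K_p\|^4\ll PN^7+N^6\big(P^{1-\theta}N^2+P^{9/8}N\big)\ll\big(P^{1-\theta}+P^{7/8}\big)N^8,$$
where we used $N\geq P^{1/4}$. This proves Proposition \ref{norm}, and with it Theorems \ref{moment} and \ref{main}.

\section{A conditional variant}\label{variant-sec}

To treat smaller sets one needs higher moments, and hence the curves
$$\mathcal C_T:\quad w^2=\prod_{b\in T}(x+b),$$
where $T$ is a finite set of integers of even cardinality at least four. If $B$ is not allowed to vary with $p$, the standard conjectures for these curves give the full range of Conjecture \ref{paley} for almost all primes.

\begin{theorem}\label{grh}
Assume that the $L$-function of the Jacobian of each $\mathcal C_T$ is entire of finite order, and satisfies the expected functional equation and the Riemann hypothesis. Fix $C\geq 1$ and $0<\eps<1$. Then there is a fixed $\delta>0$ with the following property. If $B\subset[-P^C,P^C]$ is a set of at least $P^\eps$ integers, then for all but $O(P^{1-\delta})$ primes $p\in\PP$,
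$$\sum_{a\in A}\Big|\sum_{b\in B}\chi_p(a+b)\Big|\leq P^{-\delta}|A||B|$$
for every $A\subset\F_p$ with $|A|\geq P^\eps$.
\end{theorem}

\begin{proof}
Let $k\coloneqq\lceil 1/\eps\rceil$, and expand
$$\sum_{p\in\PP}m_p,\qquad m_p\coloneqq\sum_{x\in\F_p}\Big(\sum_{b\in B}\chi_p(x+b)\Big)^{2k},$$
as a sum over tuples in $B^{2k}$. Given a tuple, let $T$ be the set of integers occurring in it an odd number of times. The $O(|B|^k)$ tuples with $T$ empty contribute $O(P^2)$ each.

Consider any other tuple. The $O(1)$ primes of $\PP$ that divide a non-zero difference of its entries contribute $O(P)$. At the remaining primes, the sum over $x$ is $O(1)$ if $|T|=2$, and is $-a_p(\mathcal C_T)+O(1)$ if $|T|\geq 4$, where $a_p$ denotes the trace of Frobenius. The Jacobian of $\mathcal C_T$ has bounded dimension, so its conductor exponents are bounded \cite{bk} and its conductor is $P^{O(1)}$. Our hypothesis, \cite[Theorem 5.15]{ik} and partial summation then give $\sum_{p\in\PP}a_p(\mathcal C_T)\ll P\log^2P$. Since $|B|^k\geq P$, we obtain
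$$\sum_{p\in\PP}m_p\ll P^2|B|^k+P|B|^{2k}\log^2P\ll P|B|^{2k}\log^2P.$$
Thus $m_p\leq P^{\eps/2}|B|^{2k}$ for all but $O(P^{1-\eps/3})$ primes $p\in\PP$. H\"older's inequality now gives the claim with $\delta=\eps/(4k)$.
\end{proof}

Taking $A$ and $B$ to be intervals, one sees that under the same hypothesis, for almost all $p$, the symbol $\chi_p$ has cancellation on every interval of length $p^\eps$. The bound of Burgess \cite{burgess}, which holds for every prime, requires length $p^{1/4+\eps}$.

\end{document}
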